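\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
{\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem{corollary}{Corollary}
 \newtheorem{lemma}{Lemma}
}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{On patterns of consecutive practical numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $k$ there is a $W$ such that each set of $k$ multiples of $W$ has infinitely many translates consisting of consecutive practical numbers. In particular, there are arbitrarily long arithmetic progressions of consecutive practical numbers. The same holds for integers with dense divisors and for $\varphi$-practical numbers.
\end{abstract}

\maketitle

\section{Introduction}

Several sequences defined in terms of divisors have counting functions asymptotic to $cx/\log x$ \cite{PTW,PDD}, with constants $c$ that were determined by Weingartner \cite{Wei}. Like the primes, these sequences are expected to contain infinitely many translates of every finite pattern that is not excluded by congruences. We prove this for all patterns, of any length $k$, whose differences are divisible by a constant depending only on $k$.

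We use the notation of \cite{Wei}. Given an arithmetic function $\theta$, the set $\mathcal{B}_\theta$ consists of $1$ and of the integers $p_1^{\alpha_1}\cdots p_r^{\alpha_r}$, with primes $p_1<\ldots<p_r$, for which
$$ p_i\le \theta\big(p_1^{\alpha_1}\cdots p_{i-1}^{\alpha_{i-1}}\big)\qquad (1\le i\le r).$$
Let $\M$ be the set obtained from $\theta(n)=\max(2,n)$. We consider sets $\mathcal{A}$ such that
\begin{equation}\label{Acond}
\M\subset\mathcal{A}\subset\mathcal{B}_\theta \quad\text{for some $\theta$ with } \theta(n)\ll n\log 2n .
\end{equation}

\begin{theorem}\label{thm1}
Let $k\ge 2$ and $0<\varepsilon<1$. There is a positive integer $W=W(k,\varepsilon)$ with the following property. Let $\mathcal{A}$ satisfy \eqref{Acond} and let $h_1<\ldots<h_k$ be multiples of $W$. Then, for all sufficiently large $x$, there are at least
$$x\exp\big(-(\log x)^{\varepsilon}\big)$$
positive integers $n\le x$ for which $n+h_1,\ldots,n+h_k$ are consecutive members of $\mathcal{A}$.
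\end{theorem}

In the corollaries we write $W_k=W(k,1/2)$.

\subsection{Practical numbers}
An integer $n$ is \emph{practical} if each of $1,\ldots,n$ is a sum of distinct divisors of $n$. Margenstern \cite{Mar} proved that for every even $h$ there are infinitely many practical pairs $n,n+h$. Melfi \cite{Mel} found infinitely many practical triples $n-2,n,n+2$, and treated the quintuples $n,n\pm2,n\pm6$ under an unproved hypothesis \cite{Mel5}. For the number of pairs $n,n+2$ up to $x$, he gave a lower bound of the form $x\exp(-c\sqrt{\log x})$ (see \cite{MelS}).

Pomerance and Weingartner \cite{PW} raised the lower bound for pairs to $x/(\log x)^{9.5367}$. They also showed that the number of $n\le x$ with $n+h_1,\ldots,n+h_k$ all practical is $O(x/\log^k x)$, and suggested that this is the true order of magnitude unless a congruence rules out the tuple, as happens for $0,2,4,6$. This is the $k$-tuples conjecture for practical numbers. For lower bounds when $k\ge3$, they proposed assuming the Elliott--Halberstam conjecture. We have not found an unconditional result in the literature for tuples of arbitrary length.

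\begin{corollary}\label{Pcor}
If $h_1<\ldots<h_k$ are congruent to each other modulo $W_k$, the number of $n\le x$ for which $n+h_1,\ldots,n+h_k$ are all practical is $\gg x\exp(-\sqrt{\log x})$ for large $x$.
\end{corollary}

Let $q_1<q_2<\ldots$ be the practical numbers. Up to a fixed dilation, their gaps take every finite sequence of values.

\begin{corollary}\label{Pcor2}
For any positive integers $b_1,\ldots,b_{k-1}$ there are infinitely many $n$ with
$$ q_{n+i}-q_{n+i-1}=W_k\, b_i\qquad (1\le i<k).$$
In particular, there are infinitely many arithmetic progressions of $k$ consecutive practical numbers with common difference $W_k$.
\end{corollary}

For comparison, the Maynard--Tao theorem \cite{May} gives $k$ primes in infinitely many intervals of bounded length, but does not prescribe the shape of the tuple. The narrow progressions of primes found by Tao and Ziegler \cite{TZ} and by Shao \cite{Shao} have differences bounded by a power of $\log x$, rather than by a constant.

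We do not obtain the full $k$-tuples conjecture. Our method needs the congruence modulo $W$, gives no numerical value of $W$, and does not reach the order $x/\log^k x$.

\subsection{Integers with dense divisors}
Let $\mathcal{D}_t$ be the set of integers for which the ratio of any two consecutive divisors is at most $t$. By a lemma of Tenenbaum \cite[Lemma 2.2]{Ten86}, $\mathcal{D}_t=\mathcal{B}_\theta$ with $\theta(n)=tn$. Pairs in $\mathcal{D}_t$ are also studied in \cite{PW}.

\begin{corollary}\label{Dcor}
For every $t\ge2$, Corollaries \ref{Pcor} and \ref{Pcor2} hold with $\mathcal{D}_t$ in place of the practical numbers.
\end{corollary}

\subsection{$\varphi$-practical numbers}
Thompson \cite{Thom} calls $n$ \emph{$\varphi$-practical} when all of $1,\ldots,n$ occur as degrees of divisors of $X^n-1$ in $\Z[X]$.

\begin{corollary}\label{Phicor}
Corollaries \ref{Pcor} and \ref{Pcor2} hold for the $\varphi$-practical numbers.
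\end{corollary}

\subsection{A transference theorem}
The proof of Theorem \ref{thm1} starts from the identity
\begin{equation}\label{ident}
t+S+j=(t+j)\left(1+\frac{S}{t+j}\right),
\end{equation}
of a kind used by Heath-Brown \cite{HB} and by Balog and Wooley \cite{BW}. If the numbers $t+j$ are smooth and divide $S$, an additive pattern with fixed differences corresponds to a multiplicative pattern $S/(t+j)$, in which $t$ is a new parameter. The following theorem shows that averaging over $t$ compensates for the sparseness of $\M$. We write $\E$ for averages and expectations.

\begin{theorem}\label{thm2}
Fix $k\ge2$. Suppose that for every $N\ge1$ we are given a vector $g=(g_1,\ldots,g_k)$ of distinct integers, and put
\begin{equation}\label{Jdef}
J=\{w\cdot g:\ w\in\Z^k,\ \max_i|w_i|\le N\}.
\end{equation}
Suppose we are also given, for every $N$, finite abelian groups $H\subset G$, a finite non-empty set $\T$, elements $a_j(t)\in H$ and functions $\nu_{m,j}:G\to[0,\infty)$, where $j\in J$, $t\in\T$, $m\ge1$. Assume the following.
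\begin{enumerate}
\item[(i)] $\sum_{j,t}c_{j,t}\,a_j(t)\ne0$ for all integers $c_{j,t}$ with $0<\sum_{j,t}|c_{j,t}|\le N$.
\item[(ii)] For each fixed $m$, as $N\to\infty$, uniformly for $n\le m$, $j_i\in J$ and $b_i\in H$,
$$\E_{z\in G}\prod_{i=1}^n\nu_{m,j_i}(z+b_i)=
\begin{cases}1+o(1)&\text{if the $b_i$ are distinct,}\\ o(|\T|)&\text{in all cases.}\end{cases}$$
\item[(iii)] $\nu_{m,j}\le C_m\nu_{m+1,j}$, with constants $C_m\ge1$ that depend only on $m$.
\end{enumerate}
Then there is an $\eta>0$ such that, for infinitely many $N$, there are integers $j$ and $1\le e\le N$ with $j_i:=j+eg_i\in J$ for all $i$ and
\begin{equation}\label{concl}
\E_{z\in G}\,\E_{t\in\T}\prod_{i=1}^k\nu_{1,j_i}\big(z+a_{j_i}(t)\big)\ge\eta .
\end{equation}
\end{theorem}

This is a relative Szemer\'edi theorem in the sense of Green and Tao \cite{GT}. It differs from the usual ones in that the weights may be arbitrarily sparse compared with the range $N$ of the dilation $e$, and the $a_j(t)$ satisfy no short additive relations. The proof borrows densification from Conlon, Fox and Zhao \cite{CFZ}, the use of duality from Gowers \cite{Gow} and Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}, and the passage to exchangeable arrays from Tao \cite{Tao} and Austin \cite{Aus}. The doubling in Lemma \ref{words} was suggested by Conlon's work \cite{Con} on subgraphs of the hypercube.

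\section{Proof of Theorem \ref{thm1}}

In this section we assume Theorem \ref{thm2}. We write $\tau(n)$ for the number of divisors of $n$ and $P^+(n)$ for its largest prime factor. Apart from the classical estimates of Chebyshev, Mertens and Dickman, we need two results.

The first is the multidimensional Szemer\'edi theorem \cite{FK}: given $\delta>0$ and a finite set $F\subset\Z^k$, there is a $D$ such that every subset of $\{1,\ldots,D\}^k$ of density at least $\delta$ contains $w+dF$ for some $w\in\Z^k$ and some integer $d\ge1$. The second is a special case of Shiu's theorem \cite{Shiu}: if $(a,q)=1$ and $q\le Y^{1/2}$, then
\begin{equation}\label{shiu}
\sum_{\substack{n\le Y\\ n\equiv a\bmod q}}\tau(n)^{1/2}\ll\frac{Y}{\varphi(q)}(\log Y)^{\sqrt2-1}\qquad(Y\ge2).
\end{equation}

\begin{lemma}\label{close}
If $n\in\M$, $n\ge2$ and $P^+(b)\le n$, then $nb\in\M$.
\end{lemma}

\begin{proof}
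Let $p$ be an odd prime factor of $nb$, and let $n'$ be the part of $n$ composed of primes less than $p$. If $p>P^+(n)$, then $n'=n\ge p$. Otherwise $n'$ is at least the smallest prime factor of $n/n'$, so again $n'\ge p$.
\end{proof}

Call $n$ a \emph{solution} if $n+h_i\in\M$ for all $i$, and every other integer in $[n+h_1,n+h_k]$ has at most $(\log n)^{9/10}$ divisors. If $\theta$ is as in \eqref{Acond}, a large $m\in\mathcal{B}_\theta$ lies in $\mathcal{D}_t$ for some $t\ll\log m$, so that $\tau(m)\gg\log m/\log\log m$. Hence it suffices to find a $W$ such that every tuple of multiples of $W$ has at least $x\exp(-(\log x)^\varepsilon)$ solutions in $(\sqrt{x},x]$, for all large $x$. We assume that there is no such $W$.

\subsection{The parameters}
For $N\ge1$, let $N_1=(2N+1)^k$ and $A=12N_1+\lceil4N^2/\varepsilon\rceil$. Let $\mathcal{E}$ be the set of integers $n\in(y^A/2,y^A]$ with $P^+(n)\le y$ that are divisible by none of the first $N_1$ primes. By Dickman's theorem and inclusion--exclusion, $|\mathcal{E}|\sim2\delta_Ny^A$ as $y\to\infty$, for some $\delta_N>0$. Let $D$ be given by the multidimensional Szemer\'edi theorem for the density $\delta_N$ and $F=\{-N,\ldots,N\}^k$. Put
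$$W=2^{\kappa}(DN)!,$$
where $2^{\kappa}$ is the least power of $2$ exceeding $DN$ and the first $N_1$ primes. These numbers depend only on $N$, $k$ and $\varepsilon$.

By our assumption, there is a tuple $h_i=Wg_i$ for which the number of solutions in $(\sqrt x,x]$ is less than $x\exp(-(\log x)^\varepsilon)$ for arbitrarily large $x$. For each $N$ we choose such a tuple, and then such an $x$, sufficiently large in terms of $N$ and $g$. Let $J$ be as in \eqref{Jdef}, and put
$$y=(\log x)^{\varepsilon/3},\qquad X=\big\lfloor x\exp\big(-\tfrac12(\log x)^\varepsilon\big)\big\rfloor .$$
Assign to the elements $j\in J$ distinct primes from among the first $N_1$. Let $Q_j$ be the least power of the prime assigned to $j$ with $Q_j\ge y^{12}$, and let $Q=\prod_{j\in J}Q_j$.

\begin{lemma}\label{mult}
There are an integer $1\le d\le D$ and a set $\T$ of at least $(\log x)^N$ integers, all in one residue class $t_0\bmod Q$, such that $t+dj\in\mathcal{E}$ for all $t\in\T$, $j\in J$, and
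\begin{equation}\label{indep}
\prod_{j,t}(t+dj)^{c_{j,t}}\ne1\quad\text{for all integers $c_{j,t}$ with } 0<\sum_{j,t}|c_{j,t}|\le N.
\end{equation}
\end{lemma}

\begin{proof}
Implied constants in this proof may depend on $N$ and $g$. On average over $t\le y^A$, the set $\{w\in\{1,\ldots,D\}^k:t+w\cdot g\in\mathcal{E}\}$ has density $2\delta_N+o(1)$ as $y\to\infty$. For $\gg y^A$ values of $t$ it therefore has density at least $\delta_N$, and contains a set $w+dF$. Fix the most frequent pair $(w,d)$ and translate $t$ by $w\cdot g$. This gives $\gg y^A$ integers $t$ with $t+dJ\subset\mathcal{E}$. Some residue class modulo $Q$ contains a set $\T_0$ of $\gg y^{A-12N_1}$ of them.

Let $\T$ be a maximal subset of $\T_0$ satisfying \eqref{indep}. Every $t\in\T_0\setminus\T$ solves one of $O((|\T|+1)^N)$ equations $\prod_j(t+dj)^{c_j}=\rho$, where $0<\sum_j|c_j|\le N$ and $\rho$ is rational. The left side is a non-constant rational function of degree at most $N$, so each equation has at most $N$ solutions. Thus $|\T|+1\gg|\T_0|^{1/N}\gg(\log x)^{4N/3}$.
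\end{proof}

\subsection{The weights}
Let $\mathcal{P}$ be the set of primes $p\le y$ other than the first $N_1$, and let $R=\lfloor y\rfloor$. Put
$$H=(\Z/R\Z)^{\mathcal{P}},\qquad G=(\Z/X\Z)\times H.$$
We write elements of $G$ as $z=(u,\gamma)$, with representatives $X<u\le2X$ and $0\le\gamma_p<R$. Let
$$S(\gamma)=\prod_{p\in\mathcal{P}}p^{\gamma_p}\le4^{y^2},$$
and let $-a_j(t)\in H$ be the vector of exponents in the factorization of $t+dj$, reduced modulo $R$.

Choose $S_0$ with $S_0\equiv-(t_0+dj)\bmod Q_j$ for all $j\in J$. Define $1\le s_j(\gamma)\le Q$ by
$$s_j(\gamma)\,S(\gamma)\,(t_0+dj)\equiv S_0\bmod Q,$$
and put
$$v_j(u,\gamma)=1+S(\gamma)\big(s_j(\gamma)+Qu\big).$$

Let $X_r=X^{(3/4)^r/5}$, and let $r^*$ be the largest $r$ with $X_{r+1}\ge y^3$. For $0\le r\le r^*$, let $I_r$ be the set of primes in $(X_{r+1},X_r]$, let $\lambda_r=\sum_{p\in I_r}1/p$, and let $\omega_r(v)$ be the number of primes in $I_r$ that divide $v$. Then $r^*\ll\log\log x$, and $1/4\le\lambda_r\le1$ by Mertens' theorem. With $r_m$ the least $r\ge0$ such that $(3/4)^r\le1/m$, we define
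$$\nu_{m,j}(z)=\prod_{r_m\le r\le r^*}\frac{\omega_r(v_j(z))}{\lambda_r}.$$

\begin{lemma}\label{hyp}
These data satisfy the hypotheses of Theorem \ref{thm2}. Moreover, for $n\le m$, $j_i\in J$ and $\gamma_i\in H$,
\begin{equation}\label{corr}
\E_{X<u\le2X}\prod_{i=1}^n\nu_{m,j_i}(u,\gamma_i)=
\begin{cases}1+O_m(1/y)&\text{if the $\gamma_i$ are distinct,}\\ O\big((\log x)^{O_m(1)}\big)&\text{in all cases.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The exponent of any prime in the product in \eqref{indep} is at most $2NA\log y<R$ in absolute value, so (i) follows from \eqref{indep}. Since $v_j(z)\le X^2$, we have $\omega_r(v_j(z))\le10(4/3)^{r+1}$, which gives (iii). As $|\T|\ge(\log x)^N$, condition (ii) follows from \eqref{corr}.

To prove \eqref{corr}, let $\mathcal{Q}_m$ be the set of products $\prod_{r_m\le r\le r^*}p_r$ with $p_r\in I_r$. Its members are at most $X_{r_m}^4\le X^{4/(5m)}$ and are coprime to each $QS(\gamma_i)$. For $q_1,\ldots,q_n\in\mathcal{Q}_m$, the conditions $q_i\mid v_{j_i}(u,\gamma_i)$ are either incompatible or define one residue class of $u$ modulo $[q_1,\ldots,q_n]$. Hence the left side of \eqref{corr} equals
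\begin{equation}\label{main}
\prod_{r_m\le r\le r^*}\lambda_r^{-n}\sum_{\substack{q_1,\ldots,q_n\in\mathcal{Q}_m\\ \text{compatible}}}\frac1{[q_1,\ldots,q_n]},
\end{equation}
up to an error of at most $X^{-1/5}(\log x)^{O_m(1)}$. The expression \eqref{main} is a product over $r$ of factors that are $O_m(1)$. This proves the second case.

Now assume that the numbers $S_i=S(\gamma_i)$ are distinct, and write $s_i=s_{j_i}(\gamma_i)$. For $i\ne l$, the linear polynomials $v_{j_i}(u,\gamma_i)$ and $v_{j_l}(u,\gamma_l)$ have determinant
$$Q\big(S_i-S_l+S_iS_l(s_l-s_i)\big).$$
It is not zero, because $0<|S_i-S_l|<S_iS_l$, and it has $O(y^2)$ prime factors. Let $\Delta$ be the product of these determinants. A prime dividing two of the $q_i$ in a compatible tuple divides $\Delta$. The factor of \eqref{main} belonging to $r$ is therefore
$$1+O_m\Biggl(\sum_{p\in I_r}\frac1{p^2}+\sum_{p\in I_r,\ p\mid\Delta}\frac1p\Biggr).$$
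All these primes exceed $y^3$, so the error terms add up to $O_m(1/y)$.
\end{proof}

\subsection{Construction of solutions}
By Theorem \ref{thm2}, we may take $N$ arbitrarily large such that \eqref{concl} holds for some $j$, $e$ and $j_i=j+eg_i$. Let $\Pi(u,\gamma,t)$ denote the product in \eqref{concl}. By (i), (iii) and \eqref{corr}, for every $\gamma$ and $t$,
\begin{equation}\label{moments}
\E_u\,\Pi(u,\gamma,t)\ll_k1,\qquad \E_u\,\Pi(u,\gamma,t)^2\le(\log x)^{O_k(1)}.
\end{equation}
Call $(\gamma,t)$ \emph{regular} if $t+dj_i$ divides $S(\gamma)$ for each $i$. The proportion of pairs that are not regular is at most $2kA(\log y)/R\le1/N$. So they contribute $O_k(1/N)$ to \eqref{concl}.

Let $(\gamma,t)$ be regular. Define $1\le s\le Q$ by $sS(\gamma)\equiv S_0\bmod Q$, and put
$$n_0=t+S(\gamma)(s+Qu),\qquad V=\frac W{de},\qquad n=V(n_0+dj).$$
Since $de\le DN$, $V$ is a multiple of $2^\kappa$. We have $X<n\le x$ and
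$$n+h_i=V(n_0+dj_i).$$
For $\gamma'=\gamma+a_{j_i}(t)$, regularity gives $S(\gamma')=S(\gamma)/(t+dj_i)$, and hence $s_{j_i}(\gamma')=s$. Thus \eqref{ident} becomes
\begin{equation}\label{factor}
n_0+dj_i=(t+dj_i)\,v_{j_i}\big(u,\gamma+a_{j_i}(t)\big).
\end{equation}

\begin{lemma}\label{member}
If $(\gamma,t)$ is regular and $\Pi(u,\gamma,t)>0$, then $n+h_i\in\M$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{factor}, $n_0+dj_i$ has a prime factor $p_r\in I_r$ for each $0\le r\le r^*$. It is also divisible by $Q_{j_i}$, by the choice of $S_0$. Hence it is divisible by each of the numbers
$$B_r=Q_{j_i}\prod_{r<l\le r^*}p_l\qquad(-1\le r\le r^*).$$
Since $X_{r^*+2}<y^3$, we have
$$B_r\ge y^{12}\,X_{r+2}^4/X_{r^*+2}^4\ge X_{r+2}^4 .$$
Thus $B_r\ge X_r\ge p_r$ for $r\ge0$, and $B_{-1}\ge X^{3/5}$.

The number $VQ_{j_i}$ is a multiple of $2^\kappa\in\M$ with no prime factor above $2^\kappa$, so it lies in $\M$ by Lemma \ref{close}. Multiplying by $p_{r^*},\ldots,p_0$ in turn, we find that $VB_{-1}\in\M$. Finally, $n_0+dj_i\le X^{6/5}$, so the remaining factor $(n_0+dj_i)/B_{-1}$ is at most $B_{-1}$, and Lemma \ref{close} applies once more.
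\end{proof}

For the integers in between we use a fractional moment of $\tau$, as is done in \cite{Wei} to bound the number of practical numbers.

\begin{lemma}\label{between}
If $(\gamma,t)$ is regular and the integer $b\in[h_1,h_k]$ is none of the $h_i$, then
$$\E_u\,\Pi(u,\gamma,t)\,\tau(n+b)^{1/2}\le(\log x)^{0.42}.$$
\end{lemma}

\begin{proof}
We have $n+b=\alpha u+\beta$, where $\alpha=VS(\gamma)Q$ and $\beta=VS(\gamma)s+V(t+dj)+b$. Since $y^A/2<t\le y^A$, the number $c=(\alpha,\beta)$ is at most $Q(V(t+dj)+b)\le y^{2A}$. So $\tau(c)\le(\log x)^{0.001}$.

By (iii), we may replace each $\nu_{1,j_i}$ in $\Pi$ by $\nu_{2k,j_i}$, at the cost of a factor $O_k(1)$. Expand as in the proof of Lemma \ref{hyp}. Each compatible tuple restricts $u$ to a residue class modulo $q=[q_1,\ldots,q_k]\le X^{2/5}$. In this class, every prime factor of $q$ divides some $n+h_i$. It exceeds $|b-h_i|$, so it does not divide $n+b$. Hence $(n+b)/c$ lies in a fixed reduced residue class modulo $\alpha q/c\le X^{1/2}$, and is at most $4\alpha X/c$. By \eqref{shiu}, the sum of $\tau(n+b)^{1/2}$ over these $u$ is
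$$\ll\tau(c)^{1/2}\,\frac Xq\,(\log x)^{\sqrt2-1}\log\log x .$$
The result follows on summing over the tuples, because \eqref{main} is $O_k(1)$ and $\sqrt2-1<0.415$.
\end{proof}

By Lemma \ref{between}, the triples $(u,\gamma,t)$ with $(\gamma,t)$ regular and $\tau(n+b)>(\log X)^{9/10}$ for some such $b$ contribute $\ll(h_k-h_1)(\log x)^{-0.03}\le1/N$ to \eqref{concl}. By Lemma \ref{member}, the triples that give a solution $n$ therefore contribute at least $\eta/2$ when $N$ is large. The Cauchy--Schwarz inequality and \eqref{moments} show that they make up a proportion at least $(\log x)^{-O_k(1)}$ of all triples. For fixed $(\gamma,t)$, different values of $u$ give different $n$. We thus have at least
$$X(\log x)^{-O_k(1)}>x\exp\big(-(\log x)^\varepsilon\big)$$
solutions in $(\sqrt x,x]$. This contradicts the choice of $x$ and proves Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}

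In this section $o(1)$ refers to $N\to\infty$, and we pass to subsequences of $N$ when convenient. Norms and inner products on $G$ are taken with respect to the uniform probability measure.

The main step is Lemma \ref{cyl}. It allows us to replace $\nu_{K,j}$ by $1$ in certain averages with any number of factors, where $K$ does not depend on that number. This will show that averages of the sparse weights are moments of $\{0,1\}$-valued random variables, to which the multidimensional Szemer\'edi theorem applies.

For a word $w\in J^r$ and $\mathbf t\in\T^r$, let $a_w(\mathbf t)=\sum_{l=1}^ra_{w_l}(t_l)$. If the $t_l$ are distinct and $N\ge2r$, distinct words give distinct elements of $H$, by (i). The other $\mathbf t$ form a proportion at most $r^2/|\T|$. So (ii) shows that, for fixed $r$ and $M$,
\begin{equation}\label{count}
\E_{z,\mathbf t}\prod_{w\in U}\nu_{M,j(w)}\big(z+a_w(\mathbf t)\big)=1+o(1),
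\end{equation}
uniformly for $U\subset J^r$ with $|U|\le M$ and $j(w)\in J$.

\begin{lemma}\label{words}
Let $r,n\ge1$, and fix $M\ge K_0(r,n)$ for a suitable $K_0(r,n)$. Let $U\subset J^r$ be a set of at most $n$ words that contains $w_0=(j,\ldots,j)$. If $\phi_{w_0}=\nu_{M,j}-1$, and $|\phi_w|\le1+\nu_{M,j(w)}$ for the other $w\in U$, then uniformly
$$\E_{z,\mathbf t}\prod_{w\in U}\phi_w\big(z+a_w(\mathbf t)\big)=o(1).$$
\end{lemma}

\begin{proof}
Choose a position $l$ and a letter $c\in J$. After the substitution $z\mapsto z-a_c(t_l)$, the factors with $w_l=c$ do not depend on $t_l$. Let $P$ be the product of their majorants $1+\nu_{M,j(w)}$, and let $B(t_l)$ be the product of the other factors. By the Cauchy--Schwarz inequality and \eqref{count}, the square of the average is $\ll\E\,P\,B(t_l)B(t_l')$, where $t_l'$ is a new variable in $\T$.

Now substitute $z\mapsto z+a_c(t_l)+a_c(t_l')$. We obtain an average of the original shape, in which position $l$ has been split into two positions. A word with $w_l=c$ has one descendant, with $(c,c)$ in these positions, and its function has been replaced by the majorant. A word with $w_l\ne c$ has two descendants, with $(w_l,c)$ and $(c,w_l)$, and both carry the same function as before. The new words are distinct.

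A \emph{round} with the letter $c$ consists of performing this operation once for each position present at the start of the round. We perform one round for each letter $c\ne j$ that occurs in $U$. The number of operations is bounded in terms of $r$ and $n$. Let $K_0(r,n)$ be a bound for the final number of words.

Every $w\ne w_0$ in $U$ contains a letter $c\ne j$, and so do all its descendants. After the round with $c$, they all carry majorants. On the other hand, at the start of a round the descendants of $w_0$ contain only $j$ and letters of earlier rounds. So they always keep the function $\nu_{M,j}-1$. In the final average, every factor is thus a majorant or $\nu_{M,j}-1$, and the latter occurs. Expanding and using \eqref{count} shows that this average is $o(1)$.
\end{proof}

For fixed $m$ and $K$, let $\mathcal{C}_j=\mathcal{C}_j(m,K)$ be the convex hull of the functions
\begin{equation}\label{dual}
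\psi(z)=\E_t\prod_{i=1}^n\phi_i\big(z+a_{j_i}(t)-a_j(t)\big),
\end{equation}
where $1\le n\le m$, the elements $j,j_1,\ldots,j_n$ of $J$ are distinct, and $|\phi_i|\le1+\nu_{K,j_i}$. This set is compact and symmetric about $0$.

\begin{lemma}\label{duals}
There is a constant $C$, independent of $N$, such that uniformly for $j\in J$ and $\Psi\in\mathcal{C}_j$,
$$\|\Psi\|_4\le C+o(1),\qquad \big\langle1+\nu_{K,j},|\Psi|\big\rangle\le C\|\Psi\|_2+o(1).$$
\end{lemma}

\begin{proof}
Fix $M\ge\max(K,4m,K_0(2,2m+1))$, so that $\nu_{K,j}\ll\nu_{M,j}$ by (iii). For $\psi$ as in \eqref{dual}, expand $\|\psi\|_4^4$ and translate $z$ by $\sum_{l=1}^4a_j(t_l)$. The result is an average over distinct words in $J^4$, each with one letter different from $j$. So \eqref{count} and convexity give the first estimate.

In the same way, for two functions $\psi,\psi'$ of the form \eqref{dual}, $\langle\nu_{M,j}-1,\psi\psi'\rangle$ is an average over the words $(j,j)$, $(j_i,j)$ and $(j,j_i')$. It is $o(1)$ by Lemma \ref{words}. Hence $\langle\nu_{M,j},\Psi^2\rangle=\|\Psi\|_2^2+o(1)$. The second estimate follows from the Cauchy--Schwarz inequality with the weight $1+\nu_{M,j}$.
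\end{proof}

For $j_0,\ldots,j_m\in J$, define
$$\Lambda(j_0,\ldots,j_m;\phi_0,\ldots,\phi_m)=\E_{z,t}\prod_{i=0}^m\phi_i\big(z+a_{j_i}(t)\big)$$
if the $j_i$ are distinct, and $\Lambda=0$ otherwise. If $m$ and $K$ are fixed and $|\phi_i|\le1+\nu_{K,j_i}$, then $\Lambda$ is bounded, by (iii) and \eqref{count}.

\begin{lemma}\label{cyl}
For $s,n\ge0$ there is a $K_1(s,n)$ such that the following holds for all fixed $K\ge K_1(s,n)$ and $m\ge0$. For each $N$, let $u_1,\ldots,u_s$ be independent random integers, each taking any one value with probability $o(1)$. Let $(\beta_0,\ldots,\beta_m)$ be a random vector independent of them, let $c_{i,r}$ be integers, and assume that the numbers
$$j_i=\beta_i+\sum_{r=1}^sc_{i,r}u_r\qquad(0\le i\le m)$$
lie in $J$ and are distinct with probability $1-o(1)$. Assume that $\prod_rc_{i,r}\ne0$ holds for $i=0$ and for at most $n$ other values of $i$. Put $F_j=\nu_{K,j}-1$. Then, for any functions with $|\phi_{i,j}|\le1+\nu_{K,j}$,
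\begin{equation}\label{cyleq}
\E\,\Lambda(j_0,\ldots,j_m;F_{j_0},\phi_{1,j_1},\ldots,\phi_{m,j_m})=o(1).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$, then $m\le n$, and Lemma \ref{words} applies with $K_1(0,n)=K_0(1,n+1)$. For $s\ge1$ we take $K_1(s,n)=K_1(s-1,2n+1)$. The case $m=0$ is contained in (ii). Suppose that $m\ge1$ and that the left side of \eqref{cyleq} stays away from $0$ along a subsequence.

We first make the functions $\phi_{i,j}$ bounded. Fix $i\ge1$. Conditioning on the value of $j_i$, we can write the left side of \eqref{cyleq} as $\E\langle\phi_{i,j_i},\Psi_{j_i}\rangle$, with $\Psi_j\in\mathcal{C}_j(m,K)$. Lemma \ref{duals} and the inequality $\|\Psi\|_2\le\|\Psi\|_1^{1/3}\|\Psi\|_4^{2/3}$ show that $\E\|\Psi_{j_i}\|_1$ stays away from $0$. So we may replace $\phi_{i,j}$ by the sign of $\Psi_j$. After doing this for $i=1,\ldots,m$ in turn, we have $|\phi_{i,j}|\le1$, and the left side of \eqref{cyleq} is at least some fixed $\eta\in(0,1)$.

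Next we approximate $F_j$ by a bounded function. Let $\mathcal{C}_j=\mathcal{C}_j(2m+1,K)$ and let $C$ be as in Lemma \ref{duals}. By the minimax theorem,
$$\min_{\|Y\|_2\le C}\ \max_{\Psi\in\mathcal{C}_j}\ \langle F_j-Y,\Psi\rangle=\max_{\Psi\in\mathcal{C}_j}\big(\langle F_j,\Psi\rangle-C\|\Psi\|_2\big)=o(1).$$
Let $Y_j$ attain the minimum. Let $Y_j^B$ be equal to $Y_j$ where $|Y_j|\le B$, and to $0$ elsewhere. Then
$$\sum_{b\ge0}2^b\,\big\|Y_j-Y_j^{2^b}\big\|_1\le2\|Y_j\|_2^2\le2C^2.$$
Hence there is a $B=2^b$, with $0\le b\le16C^2/\eta^2$, such that $\E\|Y_{j_0}-Y_{j_0}^B\|_1\le\eta^2/(8B)$. Consider any average $\E\,\Lambda$ in which $j_0$ has the given distribution, and in which there are between $1$ and $2m+1$ other functions, all bounded by $1$. Exchanging $F_{j_0}$ and $Y_{j_0}^B$ in such an average changes it by at most
\begin{equation}\label{swap}
\eta^2/(8B)+o(1).
\end{equation}

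In particular, the left side of \eqref{cyleq} is at least $\eta/2$ after $F_{j_0}$ is replaced by $Y_{j_0}^B$. All functions are now bounded, so coincidences among the $j_i$ may be included or excluded at a cost of $o(1)$. The factors with $c_{i,s}=0$ do not depend on $u_s$, and we remove them by the Cauchy--Schwarz inequality. This leaves an average that is at least $\eta^2/4-o(1)$. It involves the elements $j_i$ with $c_{i,s}\ne0$, together with their copies $j_i'$, in which $u_s$ is replaced by an independent copy $u_s'$. These elements are distinct with probability $1-o(1)$; to compare $j_i$ with $j_l'$, condition on everything except $u_s'$.

Divide the function at $j_0'$ by $B$, and use \eqref{swap} to put $F_{j_0}$ back at $j_0$. The resulting average is at least $\eta^2/(8B)-o(1)$. But if $u_s$ and $u_s'$ are absorbed into the $\beta_i$, it satisfies the hypotheses of the lemma with $s-1$ and $2n+1$ in place of $s$ and $n$. So it is $o(1)$, a contradiction.
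\end{proof}

\subsection{Passing to random sets}
From now on, let
$$s=k^2,\qquad K=K_1(s,0),\qquad\delta=(C_1\cdots C_{K-1})^{-1},\qquad f_j=\delta\nu_{1,j}.$$
Then $0\le f_j\le\nu_{K,j}$, and $f_j$ has mean $\delta+o(1)$.

We introduce independent random integers $j_*$, $v$ and $u_{r,l}$, for $1\le r\le k$ and $l\ge0$. Let $j_*=w\cdot g$, with $w$ uniform in $\{1,\ldots,\lfloor N/2\rfloor\}^k$. The \emph{variables} $v$ and $u_{r,l}$ are sums of $s$ independent summands, which are uniform among the integers in $[1,N^{1/2}]$ in the case of $v$, and in $[1,N^{1/4}]$ in the case of $u_{r,l}$.

A \emph{coefficient} is an integer $c\cdot g$, where $c\in\Z^k$ does not depend on $N$. A \emph{form} is the sum of $j_*$ and a finite linear combination of variables with such coefficients. Each form takes values in $J$ when $N$ is large. Two kinds of substitution change the joint distribution of finitely many forms by only $o(1)$ in total variation: adding to $j_*$ a combination of summands with such coefficients, and adding to $v$ a fixed integer combination of the $u_{r,l}$. These substitutions do not affect the limits below, which are all taken along one fixed free ultrafilter.

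Say that a form \emph{matches} a pair $(u,c)$, consisting of a variable and a coefficient, if $u$ has the coefficient $c$ in that form. A family of forms is \emph{separated} if for each member $\psi$ there are at most $s$ pairs such that, for all $N$, $\psi$ matches none of them and every other member matches at least one.

\begin{lemma}\label{bits}
For every countable separated family $\mathcal{F}$ there are random variables $\xi(\psi)\in\{0,1\}$, $\psi\in\mathcal{F}$, such that for distinct $\psi_0,\ldots,\psi_m\in\mathcal{F}$,
\begin{equation}\label{bitseq}
\E\,\xi(\psi_0)\cdots\xi(\psi_m)=\lim\E\,\Lambda(\psi_0,\ldots,\psi_m;f_{\psi_0},\ldots,f_{\psi_m}).
\end{equation}
\end{lemma}

\begin{proof}
The moments \eqref{bitseq} determine the finite-dimensional distributions. By Kolmogorov's extension theorem, we may therefore assume that $\mathcal{F}$ is finite. Two members of $\mathcal{F}$ differ in some coefficient, so they take distinct values with probability $1-o(1)$.

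For $\mathcal{S}\subset\mathcal{F}$, let $P(\mathcal{S})$ be the limit of $\E\,\Lambda$ over the forms in $\mathcal{F}$, with the function $f_\psi$ for $\psi\in\mathcal{S}$ and $1-f_\psi$ for $\psi\notin\mathcal{S}$. These numbers add up to $1$ and produce the moments \eqref{bitseq}. It remains to show that they are non-negative. This follows if each $1-f_\psi$ can be replaced in turn by $\nu_{K,\psi}-f_\psi\ge0$.

The change caused by one replacement is an average with the function $\nu_{K,\psi}-1$ at $\psi$. Take $s$ pairs that separate $\psi$, repeating pairs if necessary. Let $c_r$ be the coefficient in the $r$-th pair, and $u_r$ the $r$-th summand of its variable. Substitute $j_*\mapsto j_*-\sum_rc_ru_r$. Then $\psi$ involves all of $u_1,\ldots,u_s$, and each other form omits at least one of them. By Lemma \ref{cyl} with $n=0$, the change is $o(1)$.
\end{proof}

By the multidimensional Szemer\'edi theorem, there is an $L$ such that every subset of $\{1,\ldots,L\}^k$ of density at least $\delta/2$ contains points $w+c\,\mathbf e_1,\ldots,w+c\,\mathbf e_k$, where $w\in\Z^k$, $1\le c\le L$, and the $\mathbf e_i$ are the unit vectors. Put $\kappa_{i,r}=L!\,(g_i-g_r)$. For a vector $\mathbf l=(l_1,\ldots,l_k)$ of non-negative integers, let
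$$\rho_i(\mathbf l)=\sum_{r\ne i}\kappa_{i,r}\,(u_{r,l_r}-u_{r,0}).$$
Whenever $\mathbf l$ is used together with the index $i$, its coordinate $l_i$ is ignored.

To $(i,\mathbf l)$ we \emph{attach} $k-1$ pairs, one for each $r\ne i$: the pair $(u_{r,l_r},0)$ if $l_r\ne0$, and the pair $(u_{r,0},-\kappa_{i,r})$ if $l_r=0$. Then $\rho_i(\mathbf l)$ matches none of these pairs, while $\rho_i(\mathbf l')$ matches at least one of them for every $\mathbf l'\ne\mathbf l$.

Fix $1\le c\le L$, and let $\mathcal{F}_c$ be the family of all forms
$$\psi_i(\mathbf l)=j_*+cg_iv+\rho_i(\mathbf l).$$
It is separated: for $\psi_i(\mathbf l)$, use the attached pairs and the pairs $(v,cg_r)$ with $r\ne i$. Lemma \ref{bits} gives $k$ random arrays $\xi_i(\mathbf l)=\xi(\psi_i(\mathbf l))$. The substitutions
$$v\mapsto v+\frac{L!}c\sum_ru_{r,0},\qquad j_*\mapsto j_*-L!\sum_rg_ru_{r,0}$$
turn $\psi_i(\mathbf l)$ into $j_*+cg_iv+\sum_r\kappa_{i,r}u_{r,l_r}$. Since the $u_{r,l}$ are independent and identically distributed, the joint distribution of the arrays is unchanged if each coordinate $l_r$ is relabelled by an injection.

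Let $\Gamma_i(\mathbf l)$ be the conditional expectation of $\xi_i(\mathbf l)$ given all other entries of the $i$-th array. For any infinite sets $Z_r$ of non-negative integers with $l_r\in Z_r$, we have
\begin{equation}\label{tail}
\Gamma_i(\mathbf l)=\E\Big(\xi_i(\mathbf l)\ \Big|\ \xi_i(\mathbf l'):\ \mathbf l'\in\prod_{r\ne i}Z_r,\ \mathbf l'\ne\mathbf l\Big).
\end{equation}
Indeed, the right side is an orthogonal projection of the left side, and relabelling shows that the two sides have the same $L^2$ norm.

\begin{lemma}\label{counting}
We have $\E\prod_{i=1}^k\xi_i(\mathbf 0)=\E\prod_{i=1}^k\Gamma_i(\mathbf 0)$.
\end{lemma}

\begin{proof}
Fix $i$, let $\Delta=\xi_i-\Gamma_i$, and for $r\ne i$ let $\Phi_r$ be $\xi_r$ or $\Gamma_r$. By telescoping, it suffices to show that
$$\mu=\E\,\Delta(\mathbf l)\prod_{r\ne i}\Phi_r(\mathbf l)$$
vanishes. Permuting the labels shows that $\mu$ does not depend on $\mathbf l$. So we may average over $\mathbf l\in\{1,\ldots,n\}^k$ inside the expectation. The array $\Phi_r$ is bounded by $1$ and does not depend on $l_r$. Applying the Cauchy--Schwarz inequality once for each $r\ne i$, and letting $n\to\infty$, we get
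$$|\mu|^{2^{k-1}}\le\E\prod_{\mathbf l\in\{0,1\}^{k-1}}\Delta(\mathbf l).$$
If $\mathbf l\ne\mathbf 0$, we can omit $0$ from one of the sets $Z_r$ in \eqref{tail}. So $\Delta(\mathbf l)$ is a function of the entries of the $i$-th array other than $\xi_i(\mathbf 0)$. Since $\Delta(\mathbf 0)$ is orthogonal to all bounded functions of those entries, the right side is $0$.
\end{proof}

\subsection{Completion of the proof}
Choose pairwise disjoint infinite sets $Z_{w,i}$ of positive integers, for $w\in\{1,\ldots,L\}^k$ and $1\le i\le k$. Let $b_w=j_*+(w\cdot g)v$. Let $\mathcal{G}_{w,i}$ be the family of forms $b_w+\rho_i(\mathbf l)$, where $\mathbf l\ne\mathbf 0$ has coordinates in $\{0\}\cup Z_{w,i}$.

The union $\mathcal{G}$ of all the $\mathcal{G}_{w,i}$ is separated by the attached pairs. Indeed, for each member one of these pairs is $(u_{r,l_r},0)$ with $l_r\in Z_{w,i}$, and all forms outside $\mathcal{G}_{w,i}$ match it. For fixed $w$, the family $\{b_w\}\cup\bigcup_i\mathcal{G}_{w,i}$ is separated as well: for $b_w$ we use the $k(k-1)$ pairs $(u_{r,0},-\kappa_{i,r})$ with $r\ne i$.

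Apply Lemma \ref{bits} to the latter family, and put
$$\Gamma_{w,i}=\E\big(\xi(b_w)\ \big|\ \xi(\psi):\psi\in\mathcal{G}_{w,i}\big).$$
Almost surely, $\xi(b_w)=1$ implies $\Gamma_{w,i}>0$. So the event $A_w$ that $\Gamma_{w,i}>0$ for all $i$ has probability at least $\E\,\xi(b_w)=\delta$.

Each $\Gamma_{w,i}$ is a Borel function of the $\xi(\psi)$ with $\psi\in\mathcal{G}_{w,i}$. Hence all the $\Gamma_{w,i}$ can be defined on the probability space belonging to $\mathcal{G}$, and the probability of each $A_w$ stays the same. With positive probability, $A_w$ occurs for a set of $w$ of density at least $\delta/2$. By the choice of $L$, there are fixed points $w_i=w+c\,\mathbf e_i$ such that $A_{w_1},\ldots,A_{w_k}$ occur together with positive probability. Thus
$$\E\prod_{i=1}^k\Gamma_{w_i,i}>0.$$

The substitution $j_*\mapsto j_*-(w\cdot g)v$ turns $b_{w_i}+\rho_i(\mathbf l)$ into the form $\psi_i(\mathbf l)$ of $\mathcal{F}_c$, for all $i$ and $\mathbf l$. By \eqref{tail}, the vector $(\Gamma_{w_i,i})_i$ therefore has the same distribution as $(\Gamma_i(\mathbf 0))_i$. Lemmas \ref{counting} and \ref{bits} now give
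$$\lim\E\,\Lambda(j_1,\ldots,j_k;f_{j_1},\ldots,f_{j_k})>0,\qquad j_i=j_*+cv\,g_i .$$
Since $1\le cv\le N$ for large $N$, and $f_j\le\nu_{1,j}$, this proves Theorem \ref{thm2}.

\section{Proofs of corollaries to Theorem \ref{thm1}}

By the criterion of Stewart \cite{Stew} and Sierpi\'nski \cite{Sier}, the practical numbers form the set $\mathcal{B}_\theta$ with $\theta(n)=\sigma(n)+1$, where $\sigma$ is the sum-of-divisors function. As $\max(2,n)\le\sigma(n)+1\ll n\log2n$, they satisfy \eqref{Acond}. Corollary \ref{Pcor} follows from Theorem \ref{thm1} applied to the shifts $h_i-h_1$. For Corollary \ref{Pcor2}, take $h_i=W_k(b_1+\ldots+b_{i-1})$.

The set $\mathcal{D}_t$ satisfies \eqref{Acond} for every $t\ge2$, which gives Corollary \ref{Dcor}. Thompson \cite{Thom} showed that the set of $\varphi$-practical numbers lies between the sets $\mathcal{B}_\theta$ with $\theta(n)=n+1$ and with $\theta(n)=n+2$. So it also satisfies \eqref{Acond}, and Corollary \ref{Phicor} follows.

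\end{document}
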